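\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\grass}{\tilde{G}_p(n)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Skew fibrations and nonexpanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison characterized the continuous fibrations of $\R^n$ by pairwise skew oriented $p$-planes, and proved that the space of skew line fibrations of $\R^3$ deformation retracts to the Hopf fibrations. We give short proofs of both results. A skew line fibration determines a nonexpanding self-map of $S^2$, and our deformation moves this map straight toward its mean value. The tools are invariance of domain and the contraction principle.
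\end{abstract}

\section{Introduction}

Two affine subspaces of $\R^n$ are \emph{skew} if they share no point and no direction. A \emph{$(p,n)$-fibration} is a continuous partition of $\R^n$ into pairwise skew oriented $p$-planes. The first examples come from spheres: central projection turns any fibration of $S^3$ by oriented great circles, such as a Hopf fibration, into a $(1,3)$-fibration.

Gluck and Warner \cite{GW} identified the great circle fibrations of $S^3$ with strictly distance-decreasing maps $S^2\to S^2$. They showed that the image of such a map lies in an open hemisphere. By shrinking the smallest disk around the image to its center, they retracted the space of these fibrations to the Hopf fibrations; see \cite{Gluck, Yu} for recent accounts. On the flat side, Salvai \cite{Salvai} classified the smooth nondegenerate line fibrations of $\R^3$, and Ovsienko and Tabachnikov \cite{OT} determined the pairs $(p,n)$ that occur.

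Harrison \cite{H1} characterized all $(p,n)$-fibrations, described the $(1,3)$-fibrations by maps $\R^2\to\R^2$, and extended the Gluck--Warner retraction to all $(1,3)$-fibrations. These are Theorems \ref{thm:section}, \ref{thm:graph} and \ref{thm:retract} below. Most of the work goes into the last one. Its proof establishes that the set of fiber directions is convex, proves a property called continuity at infinity, and uses it to complete flat fibrations to spherical ones. It then takes the plane orthogonal to the circumcenter of the directions, and checks by two computations that a linear homotopy over this plane covers $\R^3$ and passes through spherical fibrations. The same strategy is recounted in \cite{H2}, and its ingredients are developed further in \cite{H3,H4}. We know of no other proof.

Our proof of Theorem \ref{thm:retract} uses none of these steps. In the coordinates of Gluck and Warner, a $(1,3)$-fibration is the graph of a distance-decreasing map on an open subset of $S^2$. We make two observations.
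\begin{itemize}
\item Extending this map by the antipodal map gives a nonexpanding map $f$ of the whole sphere, which depends continuously on the fibration.
\item If $c\in\R^3$ is the mean value of $f$, then
\[
f_t=\frac{(1-t)f+tc}{|(1-t)f+tc|}
\]
is a contraction for every $t\in(0,1]$.
\end{itemize}
Contractions give great circle fibrations and constants give Hopf fibrations, so this formula is the deformation. The theorem of Gluck and Warner is reproved along the way, and convexity and Theorem \ref{thm:graph} become consequences. Averaging also avoids a difficulty with the circumcenter of the directions, which is not continuous in the compact-open topology (Remark \ref{rem:center}).

Several ingredients are borrowed, although we prove them all. The coordinates, the intersection criterion, the sign and the fixed point argument (Lemmas \ref{lem:dictionary}, \ref{lem:sign} and \ref{lem:fixed}) come from \cite{GW}; the quaternionic notation follows \cite{Gluck}. Lemma \ref{lem:limit}, the chart in Lemma \ref{lem:manifold}, and the open-and-closed arguments in Section \ref{sec:proofs} adapt arguments of \cite{H1}. Encoding a family with a sign condition by a nonexpanding map goes back to Minty \cite{Minty} and is standard in pseudo-hyperbolic geometry \cite{SST}. It is also known that a nonexpanding map of the sphere which is not an isometry has image in a closed hemisphere; see \cite[Theorem 5]{FFGZ}. Our contribution is the reduction of the skew problem to the two observations above.

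Section \ref{sec:results} states the results, Sections \ref{sec:general} and \ref{sec:lines} contain the lemmas, and Section \ref{sec:proofs} proves the theorems. We do not revisit the independent results of \cite{H1} on complex and quaternionic fibrations.

\section{Statement of Results}
\label{sec:results}

Let $1\le p<n$ and $q=n-p$. We write an oriented affine $p$-plane as $(u,v)$, where $u$ is its direction in the oriented Grassmannian $\grass$ and $v\in u^\perp$ is its point nearest the origin. A fibration is specified by its set $M$ of fibers, or by the continuous map $V:\R^n\to\grass$ that gives the direction of the fiber through each point. We put $U=V(\R^n)$ and give the set of fibrations the compact-open topology on the maps $V$.

Manifolds are topological and without boundary, submanifolds carry the subspace topology, and $\partial U=\overline U\setminus U$. By \emph{invariance of domain} we mean that a continuous injection between manifolds of equal dimension is a homeomorphism onto an open set.

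\begin{thm}[{\cite[Theorem 1]{H1}}]
\label{thm:section}
The $(p,n)$-fibrations are exactly the sets $M=\{(u,v(u)):u\in U\}$, where $U\subset\grass$ is a connected, contractible $q$-dimensional submanifold, $v(u)\in u^\perp$ is continuous in $u$, and
\begin{itemize}
\item $u_1$, $u_2$ and $v(u_1)-v(u_2)$ span a space of dimension $2p+1$ whenever $u_1\ne u_2$;
\item $|v(u_j)|\to\infty$ whenever $u_j\in U$ converges to a point of $\partial U$.
\end{itemize}
\end{thm}

Now take $(p,n)=(1,3)$. Regard $\R^4$ as the quaternions and $\R^3$ as the imaginary quaternions, so that $S^2\subset\R^3$ is the equator of $S^3$. Central projection matches $x\in\R^3$ with $(1+x)/|1+x|\in S^3$. A \emph{great circle fibration} is a partition of $S^3$ into oriented great circles, the circle through $z$ depending continuously on $z$; we topologize these by uniform convergence in $z$. The \emph{Hopf fibrations} are those by the curves $\theta\mapsto ze^{\theta b}$ for a fixed $b\in S^2$, and those by the curves $\theta\mapsto e^{\theta a}z$ for a fixed $a\in S^2$. Let
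\[
\cF\supset\cG\supset\cH
\]
be the spaces of all $(1,3)$-fibrations, of projected great circle fibrations, and of projected Hopf fibrations. Each of the two Hopf families is parametrized by $V(0)$, and $\cH\cong S^2\sqcup S^2$.

\begin{thm}[{\cite[Theorem 2]{H1}}]
\label{thm:graph}
A set of oriented lines in $\R^3$ is a $(1,3)$-fibration if and only if, in suitable Euclidean coordinates, it consists of the lines $\ell_y:t\mapsto(y+tB(y),t)$ for $y\in\R^2$, where $B:\R^2\to\R^2$ is continuous, $B(0)=0$, and
\begin{itemize}
\item $\det\big(B(y)-B(y'),\,y-y'\big)\ne0$ whenever $y\ne y'$;
\item the distance $|\ell_y|$ from $\ell_y$ to the origin tends to $\infty$ as $|y|\to\infty$.
\end{itemize}
The fibration belongs to $\cG$ exactly when $B$ is onto.
\end{thm}

\begin{example}
\label{ex:cap}
The maps $B(y)=\pm iy$ give Hopf fibrations. The map $B(y)=-iy/(1+|y|)$ also satisfies both conditions, since $y/(1+|y|)$ is the gradient of a strictly convex function and $|\ell_y|=|y|$. Here $U$ is an open cap of radius $\pi/4$, and the fibration is not in $\cG$.
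\end{example}

\begin{thm}[{\cite[Theorem 3]{H1}}]
\label{thm:retract}
There is a continuous map $\cF\times[0,1]\to\cF$, $(V,t)\mapsto V_t$, such that
\[
V_0=V,\qquad V_t\in\cG\ \text{ for } t>0,\qquad V_1\in\cH,\qquad V_t=V\ \text{ for } V\in\cH .
\]
Thus $\cF$ strongly deformation retracts to $\cH$ through $\cG$, and both $\cF$ and $\cG$ are homotopy equivalent to $S^2\sqcup S^2$.
\end{thm}

\begin{cor}[\cite{GW}]
\label{cor:GW}
The Hopf fibrations are a strong deformation retract of the space of great circle fibrations of $S^3$.
\end{cor}

Theorem \ref{thm:retract} makes $\cG$ dense in $\cF$, and $\cG\neq\cF$ by Example \ref{ex:cap}. So there is no retraction onto $\cG$ itself, and ``through $\cG$'' has the meaning given in the theorem.

\section{The space of fibers of a $(p,n)$-fibration}
\label{sec:general}

We need two facts that hold in every dimension.

\begin{lem}
\label{lem:limit}
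Suppose that $V_j\to V$ are $(p,n)$-fibrations and that fibers $(u_j,v_j)$ of $V_j$ converge to a plane $(u,v)$. Then $(u,v)$ is a fiber of $V$.
\end{lem}

\begin{proof}
We have $u=\lim V_j(v_j)=V(v)$.
\end{proof}

\begin{lem}
\label{lem:manifold}
For a $(p,n)$-fibration, $M$ is a contractible $q$-manifold, and $(u,v)\mapsto u$ maps it homeomorphically onto a submanifold $U$ of $\grass$.
\end{lem}

\begin{proof}
The continuous map $\R^n\to M$ sending a point to its fiber has the right inverse $(u,v)\mapsto v$. So $M$ is homeomorphic to a retract of $\R^n$, and is contractible.

Given $u_0\in U$, choose coordinates with $u_0=\R^p\times0\subset\R^p\times\R^q$. The graphs of linear maps $B:\R^p\to\R^q$, oriented by $\R^p$, form a chart $O$ around $u_0$. The affine planes with direction in $O$ are the graphs of the maps $t\mapsto Bt+y$, and have coordinates $(B,y)$. The fibers among them are the pairs $(B(y),y)$, where $B(y)=V(0,y)$ and $y$ runs over the open set $Y=\{y:V(0,y)\in O\}$. Hence $M$ is a $q$-manifold.

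Distinct fibers share no direction, so the first column of $B(y)$ is an injective function $Y\to\R^q$. By invariance of domain it is a homeomorphism onto an open set. Thus, on $U\cap O$, both $y$ and the remaining columns are continuous functions of the first column. This shows that $(u,v)\mapsto u$ has a continuous inverse, and that $U\cap O$ is a graph over an open subset of $\R^q$.
\end{proof}

\section{$(1,3)$-fibrations as maps of the sphere}
\label{sec:lines}

Let $d$ be the spherical distance on $S^2$. For $z\in S^3$ let $R_z$ be the rotation $x\mapsto zxz^{-1}$ of $\R^3$, so that $z\mapsto R_z$ is the double cover $S^3\to SO(3)$. For $a,b\in S^2$ put
\[
C(a,b)=\{z\in S^3: R_zb=a\}.
\]
If $z$ is one point of this set, the whole set is the great circle $\theta\mapsto e^{\theta a}z=ze^{\theta b}$, which we orient by $\theta$. Conversely, the great circle leaving $z$ with unit velocity $w$ is $C(a,b)$ for exactly one pair, namely $(a,b)=(wz^{-1},z^{-1}w)$. So $S^2\times S^2$ is the space of oriented great circles. A Hopf fibration is obtained by holding $a$ or $b$ fixed.

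\begin{lem}
\label{lem:dictionary}
The circle $C(k,-k)$ is $S^2\cap k^\perp$. Central projection identifies the pairs $(a,b)$ with $a+b\ne0$ homeomorphically with the oriented lines in $\R^3$, and the line $(a,b)$ has direction $(a+b)/|a+b|$. Two lines $(a,b)$ and $(a',b')$ are skew if and only if their circles are disjoint, and this happens if and only if $d(a,a')\ne d(b,b')$.
\end{lem}

\begin{proof}
The rotations reversing $k$ are the half-turns about axes orthogonal to $k$, which gives the first claim. The line $(u,v)$ lifts to the circle leaving $(1+v)/\sqrt{1+|v|^2}$ with velocity $u$. Therefore
\begin{equation}
\label{eq:line}
a=\frac{u+v\times u}{\sqrt{1+|v|^2}},\qquad b=\frac{u-v\times u}{\sqrt{1+|v|^2}}.
\end{equation}
The inverse map, defined wherever $a+b\neq0$, is $u=(a+b)/|a+b|$, $v=u\times(a-b)/|a+b|$.

The circles of two lines meet off the equator when the lines intersect, and on the equator when the lines are parallel. Finally, $C(a,b)$ meets $C(a',b')$ exactly when some rotation takes $b,b'$ to $a,a'$, that is, when $d(a,a')=d(b,b')$.
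\end{proof}

\begin{lem}
\label{lem:sign}
For $V\in\cF$, the quantity $\delta=d(a,a')-d(b,b')$ has the same sign for all pairs of distinct fibers $(a,b)$, $(a',b')$. This sign splits $\cF$ into two open sets $\cF^+$ and $\cF^-$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dictionary}, $\delta\ne0$. The complement of a fiber in $\R^3$ is connected, so the sign is unchanged when one fiber is fixed and the other varies. Since $\delta$ is symmetric in the two fibers, the sign is constant. It can be read from the fibers through two fixed points, so it is locally constant in $V$.
\end{proof}

By \eqref{eq:line}, replacing $V(x)$ with $V(-x)$ exchanges $a$ and $b$, and hence $\cF^+$ and $\cF^-$. This involution preserves $U$. It also preserves $\cG$ and $\cH$, being induced by $z\mapsto z^{-1}$ followed by reversal of the circles. It therefore suffices to study $\cF^+$.

Let $V\in\cF^+$. The map $M\to S^2$, $(a,b)\mapsto a$, is injective because $\delta>0$. As $M$ is a surface, invariance of domain makes it a homeomorphism onto an open set $D$. Put $K=S^2\setminus D$ and define $f:S^2\to S^2$ by
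\[
f(a)=b\quad\text{for }(a,b)\in M,\qquad\qquad f(k)=-k\quad\text{for }k\in K.
\]
The fibers of $V$ are then the pairs $(a,f(a))$ with $f(a)\ne-a$.

\begin{lem}
\label{lem:extend}
The map $f$ is nonexpanding, meaning that $d(f(a),f(a'))\le d(a,a')$ for all $a,a'$, and it is not an isometry. It depends continuously on $V\in\cF^+$ in the uniform topology.
\end{lem}

\begin{proof}
Let $V_j\to V$ in $\cF^+$, with associated maps $f^j$. We first note that
\begin{equation}
\label{eq:boundary}
a_j\to k\in K\quad\Longrightarrow\quad f^j(a_j)\to-k .
\end{equation}
Otherwise a subsequence of $(a_j,f^j(a_j))$ converges to a pair $(k,b)$ with $b\ne-k$. Its terms are eventually fibers of $V_j$, so $(k,b)$ is a fiber of $V$ by Lemma \ref{lem:limit}. This contradicts $k\notin D$.

The map $f$ strictly decreases distances on $D$ and preserves them on $K$. Given $a\in D$ and $k\in K$, let $k'$ be the first point of $K$ on a shortest arc from $a$ to $k$. Approaching $k'$ along the arc and using \eqref{eq:boundary} with $V_j=V$, we get $d(f(a),-k')\le d(a,k')$. Hence
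\[
d(f(a),f(k))\le d(a,k')+d(k',k)=d(a,k).
\]

Since all these maps are nonexpanding, it remains only to show that $f^j\to f$ pointwise. On $K$ this follows from \eqref{eq:boundary}. For $a\in D$, fix a point on the fiber $(a,f(a))$. The fibers $(a_j,b_j)$ of $V_j$ through this point converge to $(a,f(a))$, and $d(f^j(a),b_j)\le d(a,a_j)\to0$.
\end{proof}

The next lemma constructs the deformation. A \emph{contraction} will mean a map with Lipschitz constant less than $1$ for the Euclidean distance on $S^2$.

\begin{lem}
\label{lem:mean}
Let $f:S^2\to S^2$ be nonexpanding and not an isometry, and let $c\in\R^3$ be its mean value with respect to area. For $t\in[0,1]$ the map
\[
f_t=\frac{(1-t)f+tc}{|(1-t)f+tc|}
\]
is well defined and depends continuously on $(f,t)$. It is a contraction for $t>0$.
\end{lem}

\begin{proof}
Nonexpansion says that $\ip{f(a)}{f(a')}\ge\ip{a}{a'}$. Averaging over $a'$ gives
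\[
\ip{f(a)}{c}\ge0\qquad\text{for all }a.
\]
Because $f$ is continuous and not an isometry, this inequality is strict for some $a$, so $c\ne0$. It follows that
\[
|(1-t)f+tc|\ \ge\ \rho:=\sqrt{(1-t)^2+t^2|c|^2}\ >\ 0,
\]
which gives the first assertion. Radial projection to $S^2$ is $\rho^{-1}$-Lipschitz on $\{|x|\ge\rho\}$, by the identity
\[
|x-y|^2=(|x|-|y|)^2+|x|\,|y|\,\Big|\frac{x}{|x|}-\frac{y}{|y|}\Big|^2 .
\]
So $f_t$ has Lipschitz constant at most $(1-t)/\rho$, which is less than $1$ for $t>0$.
\end{proof}

We return from maps to fibrations by taking fixed points.

\begin{lem}
\label{lem:fixed}
Consider the pairs $(g,z)$, with $g:S^2\to S^2$ continuous and $z\in S^3$, for which $z\in C(a,g(a))$ holds for exactly one $a$. On this set, $(a,g(a))$ depends continuously on $(g,z)$. If $g$ is a contraction, the circles $C(a,g(a))$ form a great circle fibration.
\end{lem}

\begin{proof}
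The condition $z\in C(a,g(a))$ says that $a$ is a fixed point of $R_z\circ g$. If $g_j\to g$ uniformly and $z_j\to z$, then any accumulation point of fixed points of $R_{z_j}\circ g_j$ is fixed by $R_z\circ g$. Continuity follows from uniqueness and the compactness of $S^2$. If $g$ is a contraction, then so is each $R_z\circ g$, which therefore has exactly one fixed point.
\end{proof}

This is all that Theorem \ref{thm:retract} requires. For Theorem \ref{thm:graph} and Corollary \ref{cor:GW} we add that $K$ determines the set of directions. In particular $U$ is convex, as shown in \cite{Salvai,H1}.

\begin{prop}
\label{prop:polar}
For $V\in\cF^+$, the set $K$ is nonempty and
\[
U=\{w\in S^2:\ip{w}{k}<0\text{ for all }k\in K\}.
\]
Moreover, $V\in\cG$ if and only if $U$ is an open hemisphere. In that case the circles $C(a,f(a))$ form the only great circle fibration projecting to $V$.
\end{prop}

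\begin{proof}
Since $D\cong M$ is contractible, $K\ne\emptyset$. For a fiber $(a,b)$ and $k\in K$, nonexpansion gives $\ip{b}{-k}\ge\ip{a}{k}$, that is, $\ip{a+b}{k}\le0$. So $\ip{\cdot}{k}\le0$ on $U$, and the inequality is strict because $U$ is open in $S^2$ (Lemma \ref{lem:manifold}).

Conversely, suppose that $\ip{w}{k}<0$ for all $k\in K$. Letting $t\to0$ and taking an accumulation point of the fixed points of $R_w\circ f_t$, we find $a$ with $w\in C(a,f(a))$. Here $a\notin K$, as $C(k,-k)\subset k^\perp$. So $w=\pm u$ for some $u\in U$, and pairing with a point of $K$ shows that $w=u$.

Consequently $U$ is an open hemisphere exactly when $K$ is a single point $k$. Then $S^2$ is the disjoint union of $U$, $-U$ and $C(k,-k)$. So the circles $C(a,f(a))$ partition $S^3$, and they form a fibration by Lemma \ref{lem:fixed}. It is unique because the complement of the equator is dense.

Finally, let $V$ be the projection of a great circle fibration. The set $S^2\setminus(U\cup-U)$ is covered by fibers lying in $S^2$, and there is at most one of these, since any two great circles of $S^2$ meet. This set contains $S^2\cap k^\perp$ for every $k\in K$. As $U\neq\emptyset$ prevents $K$ from containing antipodal points, $K$ is a single point.
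\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

We prove Theorem \ref{thm:retract} before Theorem \ref{thm:graph}, on which it does not depend.

\begin{proof}[Proof of Theorem \ref{thm:section}]
Two planes $(u_1,v_1)$ and $(u_2,v_2)$ are skew exactly when $u_1\cap u_2=0$ and $v_1-v_2\notin u_1+u_2$. So the first condition expresses skewness.

``$\Longrightarrow$'': Lemma \ref{lem:manifold} gives the properties of $U$ and the continuity of $v$. If $u_j\to u$ and $v(u_j)$ has a bounded subsequence, then $u\in U$ by Lemma \ref{lem:limit}. This is the second condition.

``$\Longleftarrow$'': The set $E=\{(u,x):u\in U,\ x\in v(u)+u\}$ is an $\R^p$-bundle over $U$, and so is an $n$-manifold. By skewness the projection $E\to\R^n$ is injective, hence a homeomorphism onto an open set. This set is also closed. Indeed, if $(u_j,x_j)\in E$ and $x_j\to x$, pass to a subsequence with $u_j\to u$. Since $|v(u_j)|\le|x_j|$ is bounded, the second condition gives $u\in U$, and then $(u,x)\in E$. So $E\to\R^n$ is a homeomorphism, and its inverse supplies the continuous map $V$.
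\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
It suffices to treat $\cF^+$. Given $V\in\cF^+$, take $f$ from Lemma \ref{lem:extend} and $f_t$ from Lemma \ref{lem:mean}. Let $V_t$ consist of the central projections of those circles $C(a,f_t(a))$ which do not lie in the equator. Then $V_0=V$ by the definition of $f$, and $V_t\in\cG$ for $t>0$ by Lemma \ref{lem:fixed}.

In particular, for every $t\in[0,1]$ and $x\in\R^3$, exactly one of these circles contains $(1+x)/|1+x|$. By Lemmas \ref{lem:extend}, \ref{lem:mean} and \ref{lem:fixed}, its coordinates $(a,b)$ are continuous in $(V,t,x)$. So is $V_t(x)=(a+b)/|a+b|$, and this is continuity of $(V,t)\mapsto V_t$ in the compact-open topology.

The map $f_1$ is constant, so $V_1\in\cH$. If $V\in\cH\cap\cF^+$, its fibers are the pairs $(a,b)$ with $b$ fixed and $a\ne-b$. Then $f\equiv b$, so $f_t=f$ and $V_t=V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GW}]
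A great circle fibration whose projection lies in $\cF^+$ consists of the circles $C(a,f(a))$, by Proposition \ref{prop:polar}. So the circles $C(a,f_t(a))$ partition $S^3$ for every $t\in[0,1]$, including $t=0$. The preceding proof now applies with $z\in S^3$ in place of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The determinant condition says that the lines $\ell_y$ are pairwise skew.

``$\Longrightarrow$'': We may assume that $V\in\cF^+$. Let $m$ be the point of the convex hull of $K$ nearest the origin. Proposition \ref{prop:polar} gives $\ip{u}{m}<0$ for all $u\in U$, so $m\ne0$. Also $\ip{m}{k}\ge|m|^2>0$ on $K$, so $e=-m/|m|$ belongs to $U$. Take the fiber with direction $e$ as the $t$-axis. Every fiber crosses the plane $t=0$ upward, which defines a continuous $B$ with $B(0)=0$. If $|\ell_{y_j}|$ is bounded, then a subsequence of $\ell_{y_j}$ converges to a fiber $\ell_y$ by Lemma \ref{lem:limit}, and along it $y_j\to y$. This proves the second condition.

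``$\Longleftarrow$'': The map $\Psi(y,t)=(y+tB(y),t)$ is continuous and injective, hence open. It is proper because $|\Psi(y,t)|\ge\max(|t|,|\ell_y|)$. So it is a homeomorphism of $\R^3$, and the lines form a fibration.

The directions are the normalized vectors $(B(y),1)$. They fill an open hemisphere exactly when $B$ is onto, so the last statement follows from Proposition \ref{prop:polar}.
\end{proof}

\begin{remark}
\label{rem:center}
The deformation in \cite{H1,H2} aims at the circumcenter of $U$. The topology on $\cF$ is not specified in \cite{H1}, and for the compact-open topology this center is discontinuous. In Example \ref{ex:cap}, formula \eqref{eq:line} shows that $a$ and $b$ are positive multiples of
\[
\big(-(2+s)\,iy,\ 1+s-s^2\big)\quad\text{and}\quad\big(s\,iy,\ 1+s+s^2\big),\qquad s=|y|.
\]
It follows that $K=-\overline U$ and $f(S^2)\subset\overline U$. Any $e$ in the cap $\overline U$ therefore satisfies $\ip{f}{e}\ge0$, and can replace $c$ in Lemma \ref{lem:mean}. The resulting fibrations $V_t\in\cG$ converge to $V$ as $t\to0$. Since $f_t(-e)=e$, their directions fill the hemisphere centered at $e$, which need not be the center of $U$. The mean value $c$, by contrast, is continuous by Lemma \ref{lem:extend}.
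\end{remark}

\end{document}
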